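\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Coh}{\operatorname{Coh}}

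\title[Lie algebroids over singular foliations]{Lie algebroids over singular
foliations: algebraic leaves, groupoids, and isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a singular foliation on a smooth affine variety of characteristic
zero is induced by a smooth affine groupoid if and only if the leaves of its jet
prolongations are algebraic, and that it suffices to test this at finitely many
points. In particular, the foliation of any finitely generated commutative Hopf
algebroid over a smooth algebra, flat or not, is a quotient of a finitely
generated projective Lie-Rinehart algebra. As a geometric application, we prove
that every smooth or analytic singular foliation of finite codimension at a point
is, near that point, the image of the anchor of a Lie algebroid. For these
classes, this answers a question of Androulidakis and Zambon.
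\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{State of the art}
Much of the structure theory of a Lie-Rinehart algebra requires it to be
projective over its base. This is so for Rinehart's Poincar\'e-Birkhoff-Witt
theorem \cite{Rin}. It is also so for the decompositions of universal enveloping
algebras obtained by Bekaert, Kowalzig, and Saracco \cite{BKS}, who apply them to
the differential operators tangent to a foliation \cite[\S4.5]{BKS}.

A singular foliation is a locally finitely generated module of vector fields
closed under the bracket \cite{AS}. It is a Lie-Rinehart algebra, but seldom a
projective one. One is thus led to ask whether it is at least a quotient of a
finitely generated projective Lie-Rinehart algebra, that is, the image of the
anchor of a Lie algebroid. Androulidakis and Zambon \cite[\S1.1]{AZ} gave a global
counterexample, in which the number of local generators is unbounded, and asked
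what happens locally; see \cite{LLR} for a survey. The closest earlier results
known to us are the following.

\begin{enumerate}[label=\textbf{(\Alph*)},wide,labelindent=0pt]
\item A projective singular foliation is itself a Lie algebroid, and Debord
\cite{Deb} showed that it integrates to a Lie groupoid.

\item Up to homotopy, the answer is positive. Laurent-Gengoux, Lavau, and Strobl
\cite{LLS} equip every resolution of a singular foliation by vector bundles with
the structure of a Lie $\infty$-algebroid; see \cite{LL} for arbitrary
Lie-Rinehart algebras. They also show that a foliation with $r$ generators need
not come from a Lie algebroid of rank $r$.

\item Davis, Hung, Ko, and Qi \cite{DHKQ} construct Lie algebroids of finite rank
for singular foliations of prescribed vanishing order.
\end{enumerate}

\subsection*{Aims and objectives}
Our aim is an existence theorem whose hypothesis concerns the leaves of the
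foliation, with no restriction on its generators or their relations. A vector
field on a variety $X$ prolongs to the space of jets of maps into $X$. We call a
singular foliation \emph{algebraic at $x$} if, for jets of every order, the
prolonged leaf through the jet of the identity at $x$ has the same dimension as
its Zariski closure (Definition \ref{def:alg}).

\begin{theorem*}[Theorem \ref{thm:main}]
Let $X$ be a smooth affine variety over a field of characteristic zero, let $\fX$
be its module of vector fields, and let $\mf f\subseteq\fX$ be a singular
foliation. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\mf f$ is the pull-back, along a transverse map, of the foliation defined by
an action of a linear algebraic group on a quasi-affine variety;
\item $\mf f$ is induced by the Lie algebroid of a smooth affine groupoid;
\item $\mf f$ is induced by an affine groupoid of finite type, not necessarily flat;
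\item $\mf f$ is algebraic at every point;
\item $\mf f$ is algebraic at the finitely many associated points of $\fX/\mf f$.
\end{enumerate}
\end{theorem*}

The Lie algebroid so obtained is defined on all of $X$. At an isolated singularity,
neither a polynomial nor an algebraicity hypothesis is needed.

\begin{theorem*}[Theorem \ref{thm:isolated}]
Let $\mc F$ be a smooth, real analytic, or holomorphic singular foliation whose
germs at a point have finite codimension among the germs of all vector fields. Then
$\mc F$ is the image of the anchor of a Lie algebroid near that point. This applies,
in particular, to every holomorphic foliation that is transitive on a punctured
neighbourhood of the point.
\end{theorem*}

We give no bound on the rank of these Lie algebroids, and make no claim about
foliations satisfying neither hypothesis.

Both theorems follow from Theorem \ref{thm:smooth}, which covers the stabiliser of
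any section of an equivariant sheaf by a Lie algebroid. Its starting point is
elementary: over a regular ring, the kernel at the beginning of a sufficiently long
exact complex of projective modules is projective. The work consists in producing
such a complex with a strict Lie bracket and with terms of finite rank.

Several ingredients are classical. Quotients of Maurer-Cartan schemes by gauge groups
come from deformation theory \cite{GM,CK}. The gradual removal of singularities is
modelled on N\'eron's smoothening \cite[Ch.~3]{BLR}, and the use of stabilisers on
Chevalley's theorem \cite[\S5]{Bor}. Zariski closures of prolonged leaves underlie
Malgrange's Galois groupoid \cite{Mal}.

\subsection*{Outline}
In \S\ref{sec:prelim} we define algebraic foliations and the transversal models with
which we work. The smoothening theorem for stabilisers occupies \S\ref{sec:smooth},
and \S\ref{sec:main} derives the first theorem above from it. Isolated singularities
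and further examples are treated in \S\ref{sec:examples}. Appendix \ref{sec:app}
contains two cohomology computations.

\section{Preliminaries and first results}\label{sec:prelim}

Throughout, $\K$ is a field of characteristic zero, $X=\Spec A$ is a smooth connected
affine $\K$-variety of dimension $n\geq1$, and $\fX=\Der_\K(A)$. A \emph{point} of $X$
is an element of $X(\kappa)$ for a field extension $\kappa$ of $\K$. A prime of $A$
is regarded as a point with values in its residue field. A subscript $\kappa$ denotes
extension of scalars. Algebraic groups are linear and their modules are rational.
Graded objects obey the Koszul sign rule.

\subsection{Lie-Rinehart algebras and groupoids}
A \emph{Lie-Rinehart algebra} is an $A$-module $\mf l$ with a $\K$-linear Lie bracket
and an $A$-linear Lie algebra morphism $\omega\colon\mf l\to\fX$, the anchor, such that
$[\ell,a\ell']=a[\ell,\ell']+\omega(\ell)(a)\ell'$. It is a \emph{Lie algebroid} if it
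is finitely generated and projective. A \emph{singular foliation} is a Lie-Rinehart
subalgebra $\mf f\subseteq\fX$, and $\mf l$ \emph{induces} $\mf f$ if
$\omega(\mf l)=\mf f$.

Let $\mc H\rightrightarrows X$ be an affine groupoid of finite type with source $s$,
target $t$, and unit $e$. Equivalently, $\cO(\mc H)$ is a finitely generated commutative
Hopf algebroid over $A$. No flatness is assumed. Put
\[
\Omega_{\mc H}=e^*\Omega_{\mc H/X},\qquad \Lie(\mc H)=\Hom_A(\Omega_{\mc H},A),
\]
the differentials being relative to $s$. An element of $\Lie(\mc H)$ is a section of
$s$ over $X\times\Spec\K[\epsilon]$ reducing to $e$. Left multiplication by this section
defines a right-invariant vector field on $\mc H$, tangent to the fibres of $s$. In this
way $\Lie(\mc H)$ is a Lie-Rinehart algebra with anchor $dt$, and we say that $\mc H$
induces $\omega(\Lie(\mc H))$.

Besides the Artin-Rees lemma, we use two facts about a derivation $v$ of a noetherian
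$\mathbb Q$-algebra.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The radical and the minimal primes of a $v$-stable ideal are $v$-stable
\cite{Sei}.
\item\label{F2} If a finite module $M$ carries an additive operator $\nabla$ with
$\nabla(am)=v(a)m+a\nabla m$, then its annihilator and its Fitting ideals are $v$-stable.
Indeed, $1+\epsilon\nabla$ is an automorphism of $M[\epsilon]$ over the ring automorphism
$1+\epsilon v$.
\end{enumerate}

\subsection{Algebraic foliations}
Let a Lie algebra $\mf a$ act by vector fields on an affine $\kappa$-scheme $Y$ of finite
type, and let $y\in Y(\kappa)$. The \emph{orbit closure} $\overline{\mf ay}$ is the closed
subscheme defined by
\[
\mf p=\{f\in\cO(Y)\mid (uf)(y)=0\text{ for all }u\in U(\mf a)\}.
\]
This is the largest $\mf a$-stable ideal vanishing at $y$.

\begin{lemma}\label{lem:orbit}
The scheme $\overline{\mf ay}$ is integral and smooth at $y$. If $\pi\colon Y\to Y'$ is
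$\mf a$-equivariant and $y'=\pi(y)$, then
$T_y\overline{\mf ay}\to T_{y'}\overline{\mf ay'}$ is surjective.
\end{lemma}

\begin{proof}
By \ref{F1}, a minimal prime of $\mf p$ vanishing at $y$ is stable, hence equal to $\mf p$.
So $C=\overline{\mf ay}$ is integral, and no non-zero stable ideal of $\cO(C)$ vanishes at
$y$. By \ref{F2}, every finite $\cO(C)$-module with a compatible action of $\mf a$ is
therefore free at $y$. The map $C\to C'=\overline{\mf ay'}$ is dominant, by the formula for
$\mf p$. Hence $\Omega_C$ and $\Omega_{C/C'}$ are free at $y$ of their generic ranks
$\dim C$ and $\dim C-\dim C'$. Likewise, $\Omega_{C'}$ is free at $y'$ of rank $\dim C'$.
Counting dimensions gives both claims.
\end{proof}

For $x\in X(\kappa)$, with maximal ideal $\mf m\subset A_\kappa$, let $\Sigma_N(\mc H,x)$
be the scheme of sections of $s$ over $\Spec(A_\kappa/\mf m^N)$. It is affine of finite type
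over $\kappa$. Right-invariant vector fields define an action of $\Lie(\mc H)$ on it, and
\begin{equation}\label{eq:tangent}
T_e\Sigma_N(\mc H,x)=\Hom_A(\Omega_{\mc H},A_\kappa/\mf m^N).
\end{equation}
For the pair groupoid we obtain the jet space $J_N(x)$ of maps
$\Spec(A_\kappa/\mf m^N)\to X_\kappa$, with its action of $\fX$. Its base point is the
inclusion $j$, and $T_jJ_N(x)=\fX_\kappa/\mf m^N\fX_\kappa$.

\begin{definition}\label{def:alg}
A singular foliation $\mf f$ is \emph{algebraic at $x$} if, for every $N\geq1$, the tangent
space at $j$ of $\overline{\mf fj}\subseteq J_N(x)$ is the image of $\mf f_\kappa$ in
$\fX_\kappa/\mf m^N\fX_\kappa$.
\end{definition}

The image of $\mf f_\kappa$ is always contained in that tangent space. Over $\mathbb C$, the
condition says that the leaf through $j$ has the dimension of its Zariski closure. For $N=1$
this is the leaf of $\mf f$ through $x$, while higher $N$ also record isotropy and holonomy.

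\begin{proposition}\label{prop:necessary}
The foliation $\mf f$ induced by an affine groupoid $\mc H$ of finite type is algebraic at
every point.
\end{proposition}

\begin{proof}
For $N'\geq N$, composition with $t$ is an equivariant map $\Sigma_{N'}(\mc H,x)\to J_N(x)$.
By Lemma \ref{lem:orbit} and \eqref{eq:tangent}, the space $T_j\overline{\mf fj}$ lies in the
image of $\Hom_A(\Omega_{\mc H},A_\kappa/\mf m^{N'})$. An element of the latter is a solution
modulo $\mf m^{N'}$ of the linear equations given by a presentation of $\Omega_{\mc H}$. If
$N'$ is large, Artin-Rees shows that it is congruent modulo $\mf m^N$ to a solution in
$A_\kappa$, that is, to an element of $\Lie(\mc H)_\kappa$.
\end{proof}

\subsection{Transversal models}

\begin{definition}
A \emph{model} $\M=(G,W,\iota)$ consists of an algebraic group $G$, a quasi-affine $G$-scheme
$W$ of finite type, and a morphism $\iota\colon X\to W$ such that
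\[
\alpha\colon G\times X\to W,\qquad (g,x)\mapsto g\,\iota(x),
\]
is smooth and surjective. A \emph{refinement} of $\M$ is a model $\M'=(G',W',\iota')$ together
with a homomorphism $G'\to G$ and an equivariant map $W'\to W$ carrying $\iota'$ to $\iota$.
\end{definition}

Note that $W$ is smooth. Let $\mf g=\Lie(G)$. Equip $\fX\oplus(A\otimes\mf g)$ with the anchor
$(v,a)\mapsto v$ and the bracket
$[(v,a),(v',a')]=([v,v'],\,v(a')-v'(a)+[a,a'])$, and put
\[
\mf l(\M)=\{(v,a)\mid d\iota(v)+a\cdot\iota=0\}.
\]
This is the kernel of the surjection $d\alpha\colon\fX\oplus(A\otimes\mf g)\to\iota^*TW$, so it
is finitely generated and projective. Its image in $\fX$ is the pull-back along $\iota$ of the
foliation defined by $\mf g$. A refinement induces a morphism $\mf l(\M')\to\mf l(\M)$.

Write $\Coh(\M)$ for the category of $G$-equivariant coherent sheaves on $W$. We identify
coherent sheaves on $X$ with $A$-modules.

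\begin{lemma}\label{lem:model}
Let $\M$ be a model.
\begin{enumerate}[label=(\roman*)]
\item $\mc A=\{(x,g,x')\mid\iota(x)=g\,\iota(x')\}$, with source $x'$ and target $x$, is a smooth
affine groupoid with Lie algebroid $\mf l(\M)$. The right-invariant vector field of $(v,a)$ is
induced by the derivation $v+a$ of $A\otimes\cO(G)\otimes A$. Here $v$ acts on the first factor,
and $\cO(G)$ is the left regular representation.
\item The functor $\iota^*$ is exact and faithful on $\Coh(\M)$. It commutes with tensor products,
internal $\Hom$, annihilators, and radicals of ideals. It takes values in $\mf l(\M)$-modules,
with $(v,a)$ acting as $v+a$.
\item Every $\mc M\in\Coh(\M)$ is generated by a finite-dimensional $G$-submodule of its global
sections.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The target map is a base change of $\alpha$, and inversion exchanges source and target.
A vector tangent to the source fibre at a unit is a pair $(v,-a)$ with $(v,a)\in\mf l(\M)$. Its
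right translates move $x$ by $v$ and $g$ by left multiplication.

(ii) Equivariance gives $\alpha^*\mc M\simeq\cO(G)\otimes\iota^*\mc M$, and $\alpha$ is smooth and
surjective. The operator $v+a$ on $A\otimes\Gamma(W,\mc M)$ passes to the quotient $\iota^*\mc M$
because $d\iota(v)+a\cdot\iota=0$.

(iii) Since $W$ is quasi-affine, $\mc M$ is generated by its global sections, which form a
rational $G$-module.
\end{proof}

Sheaves are pulled back to refinements without change of notation. This does not alter
$\iota^*\mc M$, so it is an exact operation by (ii). We say that a section $Q\in\iota^*\mc M$
\emph{descends} to $\M$ if it is the pull-back of a $G$-invariant section of $\mc M$. An ideal
$I\subseteq A$ \emph{descends} if $I=\iota^*\mc I$ for a $G$-stable ideal $\mc I$.

For an algebraic group $H$, we write $\M\times H$ for the refinement $(G\times H,W,\iota)$, where
$H$ acts trivially on $W$. Then $\mf l(\M\times H)=\mf l(\M)\oplus(A\otimes\Lie(H))$.

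\section{A smoothening theorem for stabilisers}\label{sec:smooth}

\subsection{The statement and a reduction}
For $\mc M\in\Coh(\M)$ and $Q\in\iota^*\mc M$, put
$\St(Q)=\{\ell\in\mf l(\M)\mid\ell Q=0\}$. This subalgebra need not be projective.

\begin{definition}
A refinement $\M'$ \emph{resolves} $Q$ if $Q$ descends to $\M'$ and the image of
$\mf l(\M')\to\mf l(\M)$ is $\St(Q)$.
\end{definition}

\begin{theorem}\label{thm:smooth}
For every model $\M$ and every $\mc M\in\Coh(\M)$, each $Q\in\iota^*\mc M$ is resolved by some
refinement of $\M$.
\end{theorem}

The proof is completed in \S\ref{ssec:proof}. Two observations will be used throughout.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If the image of $\mf l(\M')$ contains $\St(Q)$, then a refinement resolving $Q$
over $\M'$ resolves $Q$ over $\M$.
\item\label{R2} If $\varphi$ is a monomorphism in $\Coh(\M)$, then $Q$ and $\varphi(Q)$ are
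resolved by the same refinements. This follows from Lemma \ref{lem:model}(ii).
\end{enumerate}

\begin{lemma}\label{lem:devissage}
Let $\mc M_1\subseteq\mc M$ be a subobject killed by a $G$-stable ideal $\mc J$, and suppose that
the class of $Q$ modulo $\iota^*\mc M_1$ descends. Then there are a sheaf $\mc M'\in\Coh(\M)$
killed by $\mc J$ and a section $Q'\in\iota^*\mc M'$ such that $Q$ and $Q'$ are resolved by the
same refinements.
\end{lemma}

\begin{proof}
Let $\bar Q$ be the invariant section of $\mc M/\mc M_1$ in question, and let
$\mc E\subseteq\mc M\oplus\cO_W$ consist of the pairs $(m,r)$ with $m\equiv r\bar Q$. Then
$(Q,1)\in\iota^*\mc E$. The sheaf $\mc E$ is a locally split extension of $\cO_W$ by $\mc M_1$, so
$\mc E\to(\mc E/\mc J\mc E)\oplus\cO_W$ is injective. Take $\mc M'=\mc E/\mc J\mc E$, let $Q'$ be
the class of $(Q,1)$, and apply \ref{R2} to the two embeddings of $\mc E$.
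\end{proof}

\subsection{Maurer-Cartan systems}
Fix $\nu=n+2$.

\begin{definition}
A \emph{system} over $\M$ consists of a graded Lie algebra
$\mf n=\mf n_1\oplus\dots\oplus\mf n_\nu$ in $\Coh(\M)$, a morphism
$\lambda\colon\mf n_1\to\cO_W$ in $\Coh(\M)$, and a section $Q\in\iota^*\mf n_1$ such that
$\lambda(Q)=1$ and $[Q,Q]=0$. Its \emph{complex} is
\[
C^0=\mf l(\M)\xrightarrow{\ \ell\mapsto\ell Q\ }C^1=\iota^*\ker\lambda
\xrightarrow{[Q,-]}C^2=\iota^*\mf n_2\xrightarrow{[Q,-]}\cdots
\xrightarrow{[Q,-]}C^\nu=\iota^*\mf n_\nu .
\]
The system is \emph{exact at} a prime of $A$ if $H^1(C),\dots,H^{\nu-1}(C)$ vanish after
localisation at that prime. It is \emph{exact} if this holds at every prime.
\end{definition}

This is a complex of $A$-modules, since $2[Q,\ell Q]=\ell[Q,Q]=0$, and $H^0(C)=\St(Q)$. We denote
its differential by $d$. The terms $C^j$ with $j\geq1$ are not assumed to be projective.

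\begin{proposition}\label{prop:exact}
The section $Q$ of an exact system can be resolved.
\end{proposition}

\begin{proof}
\emph{Step 1: a free resolution.} We construct the following data:
\begin{itemize}
\item a Lie algebra $\mf r=\bigoplus\mf r_{j,i}$ with an action of $G$, graded by a weight
$1\leq j\leq\nu$ and a height $i\geq0$, where $\mf r_{j,i}$ is finite-dimensional and has degree
$j-i$;
\item an equivariant $\cO_W$-linear differential $d_0$ on $\cO_W\otimes\mf r$, which is a
derivation, preserves the weight, and lowers the height by one;
\item an equivariant Lie algebra morphism $p\colon\cO_W\otimes\mf r\to\mf n$, zero in positive
height, which makes $(\cO_W\otimes\mf r_{j,\bullet},d_0)$ a resolution of $\mf n_j$ for each $j$.
\end{itemize}
The algebra $\mf r$ is free modulo weights greater than $\nu$, and its generators are adjoined by
induction on $j$ and then on $i$. In weight $j$, first adjoin generators of height $0$ so that $p$
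becomes surjective. Next, for $i=0,1,\dots$, choose a finite-dimensional $G$-module of global
sections generating the sheaf of cycles of height $i$, or the kernel of $p$ if $i=0$. This is
possible by Lemma \ref{lem:model}(iii). Adjoin a copy of this module in height $i+1$, mapping to it
under $d_0$. As weights are positive, each $\mf r_{j,i}$ is finite-dimensional. So is the part
$\mf r^m=\bigoplus_j\mf r_{j,j-m}$ of degree $m$.

By Lemma \ref{lem:model}(ii), $A\otimes\mf r_{j,\bullet}$ resolves $\iota^*\mf n_j$. We now find
$q=q_1+\dots+q_\nu$ with $q_j\in A\otimes\mf r_{j,j-1}$ such that
\begin{equation}\label{eq:MC}
d_0q+\tfrac12[q,q]=0,\qquad p(q)=Q.
\end{equation}
Let $q_1$ lift $Q$. If $q_1,\dots,q_{j-1}$ solve the equation in weights less than $j$, then
$\sum_{a+b=j}[q_a,q_b]$ is a $d_0$-cycle of height $j-2$, by the Jacobi identity. For $j=2$ it is
killed by $p$, because $[Q,Q]=0$. In all cases it is a boundary, which provides $q_j$.

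\emph{Step 2: a split complex.} Put $d_q=d_0+[q,-]$. Let $K$ be the complex
$(A\otimes\mf r,d_q)$ with its terms of degrees $0$ and $1$ replaced by
\[
K^0=\mf l(\M)\oplus(A\otimes\mf r^0),\qquad
K^1=\ker(\lambda p\colon A\otimes\mf r^1\to A).
\]
The differential of $\ell\in\mf l(\M)$ is $\ell q$, which is a cycle by \eqref{eq:MC}. All terms of
$K$ are finitely generated and projective, since $\lambda p(q)=1$. The identity of $\mf l(\M)$ and
$p$ define a chain map $K\to C$. It is a quasi-isomorphism, as one sees by filtering by weight, with
$\mf l(\M)$ in weight $0$. Hence
\[
K^0\to K^1\to\dots\to K^\nu
\]
is exact at $K^1,\dots,K^{\nu-1}$. The cokernel of $K^1\to K^2$ is thus a $(\nu-2)$-nd syzygy of the
cokernel of $K^{\nu-1}\to K^\nu$. It is projective, since $A$ has global dimension $n=\nu-2$.
Consequently $K^0\to K^1\to K^2$ remains exact in the fibre at every point of $X$.

\emph{Step 3: the refinement.} Let $W_0\subseteq W\times\mf r^1$ be the closed subscheme of pairs
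$(w,\xi)$ with
\[
d_0\xi+\tfrac12[\xi,\xi]=0,\qquad\lambda p(\xi)=1,
\]
where $d_0$ and $\lambda p$ are evaluated at $w$. The nilpotent Lie algebra $\mf r^0$ defines a
unipotent group, which acts over $W$ by the gauge transformations \cite{GM}
\[
\exp(b)\cdot\xi=e^{\operatorname{ad}b}\xi-
\frac{e^{\operatorname{ad}b}-1}{\operatorname{ad}b}(d_0b).
\]
These change the component of $\xi$ of weight one by a $d_0$-boundary, so they preserve $p(\xi)$.
Thus $G'=G\ltimes\exp(\mf r^0)$ acts on $W_0$, and $p(\xi)$ is a $G'$-invariant section of $\mf n_1$
over $W_0$. Its pull-back along $\iota'=(\iota,q)\colon X\to W_0$ is $Q$.

We claim that $\alpha'\colon G'\times X\to W_0$ is surjective on Zariski tangent spaces at all
geometric points. By equivariance it suffices to consider points $(1,x)$. As $d\alpha$ is
surjective, we need only reach the tangent vectors $(0,\delta)$ which project to zero in $W$. For
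such a vector, $\delta$ is a cycle in the fibre of $K^1$ at $x$. Now $d\alpha'$ sends
$(\ell,b)\in K^0$ to $(0,\ell q-d_qb)$, so the claim follows from Step 2.

It follows that $\alpha'$ is smooth. Indeed, embed $W_0$ near $\alpha'(g,x)$ into a smooth variety
with the same tangent space. The composite map to this variety is smooth at $(g,x)$, hence flat, and
it factors through $W_0$. So $W_0$ coincides with the variety near that point.

Let $W'$ be the image of $\alpha'$, which is open. Then $\M'=(G',W',\iota')$ is a refinement to
which $Q$ descends, and $\mf l(\M')=\{(\ell,b)\in K^0\mid\ell q=d_qb\}$. Up to the sign of $b$, this
is the module of cycles in $K^0$. It maps onto $H^0(K)=H^0(C)=\St(Q)$.
\end{proof}

\subsection{Two sources of systems}
Let $W_Z\subseteq W$ be a closed $G$-stable subscheme, $Z=\iota^{-1}(W_Z)$, and $E$ a
finite-dimensional $G$-module. Let $Y\subseteq W_Z\times E$ be a closed $G$-stable subscheme, and
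$f\colon Z\to E$ a morphism such that $(\iota,f)$ maps $Z$ into $Y$. We regard $f$ as a section of
$\iota^*(\cO_{W_Z}\otimes E)$. For $z\in Z$, let $Y_z\subseteq E_{\kappa(z)}$ be the fibre of $Y$
over $\iota(z)$. Call $z$ \emph{regular} if $Y_z$ is smooth at $f(z)$ and its tangent space there is
spanned by the vectors $(\ell f)(z)$, for $\ell\in\mf l(\M)$.

\begin{lemma}\label{lem:veronese}
Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $Z$ is reduced and $z$ is a regular generic point of $Z$;
\item $W_Z=W$ and $Y=W\times Y_0$, with $Y_0\subseteq E$ closed and $G$-stable.
\end{enumerate}
Then there is a system whose section is resolved by the same refinements as $f$. In case (a) it is
exact outside $Z$ and at $z$. In case (b) it is exact at all regular points.
\end{lemma}

\begin{proof}
Let $\mc S_m$ be the image, in the direct image of $\cO_Y$, of the polynomials of degree at most $m$
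on $E$ with coefficients in $\cO_{W_Z}$. The graded algebra $\bigoplus_m\mc S_m$ is generated in
degree one. Its quotient by $\tau-1$ is $\cO_Y$, where $\tau\in\mc S_1$ is the constant polynomial
$1$. Denote duals over $\cO_{W_Z}$ by a star. For $m\geq1$, put
\[
\mc R=\ker(\Sym^2\mc S_m\to\mc S_{2m}).
\]
Let $\mf a$ be the free graded Lie algebra on $\mc S_m^*$, placed in degree one, modulo degrees
greater than $\nu$ and modulo the ideal generated by the kernel of
$\Sym^2(\mc S_m^*)\to\mc R^*$. Evaluation at $f$ defines $\hat f\in\iota^*\mc S_m^*$. It satisfies
$[\hat f,\hat f]=0$, because evaluation is multiplicative.

Pairing with $\tau^m$ is a map $\mf a_1\to\cO_{W_Z}$. Put
$\mf n_1=\mf a_1\times_{\cO_{W_Z}}\cO_W$ and $\mf n_j=\mf a_j$ for $j\geq2$, with brackets factoring
through $\mf a$. Let $\lambda$ be the second projection, and $Q=(\hat f,1)$. This is a system, and
its terms $C^j$ with $j\geq1$ vanish outside $Z$.

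The natural embedding of $\mc S_m^*$ into $\cO_{W_Z}\otimes\Sym^m(\K\oplus E)$ sends $\hat f$ to
$(1,f)^m$. Conversely, $f$ is the image of $\hat f$ under an equivariant linear map. So $Q$ and $f$
have the same stabiliser, and one descends if and only if the other does.

Let $z$ be a regular point as in the statement, and let $S$ be the fibre of
$\bigoplus_m\iota^*\mc S_m$ at $z$. The construction of $\mf a$ commutes with passing to this fibre.
In case (a), this is because $\iota^*$ is exact and $\cO_{Z,z}$ is a field. In case (b), everything
is obtained from $\K$ by extension of scalars.

By Backelin's theorem \cite{Bac,ERT}, the Veronese subalgebra $S^{(m)}=\bigoplus_iS_{im}$ of a
standard graded commutative algebra over a field is Koszul for all large $m$. Choose such an $m$; in
case (b) one choice serves for all $z$. The open subset $\tau^m\neq0$ of $\Spec S^{(m)}$ is
$Y_z\times\mathbb G_m$, so it is smooth at $\hat f(z)$. By Lemma \ref{lem:koszul}, the fibre of $C$
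at $z$ is exact in degrees $2,\dots,\nu-1$, and its cycles of degree one form $T_{f(z)}Y_z$. These
cycles are boundaries, by regularity.

In case (a), the localisations of the $C^j$ with $j\geq1$ are already vector spaces over
$\kappa(z)$. In case (b), all terms are projective, so exactness in the fibre implies exactness
after localisation. In both cases the system is exact at $z$.
\end{proof}

\begin{lemma}\label{lem:tate}
Let $Z\subseteq X$ be a reduced closed subscheme with ideal $I$. There is a system, over a model of
the form $(G,\Spec\K,\iota)$, which is exact outside the singular locus of $Z$ and has the following
property. If $\mathsf B$ resolves its section, then $I$ descends to $\mathsf B$ and
\[
\omega(\mf l(\mathsf B))=\{v\in\fX\mid v(I)\subseteq I\}.
\]
\end{lemma}

\begin{proof}
Choose the beginning of a Tate resolution \cite{Tat} of $A/I$. This is a differential graded algebra
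$(\Lambda=A\otimes\Sym V,\partial)$, where $V=V_1\oplus\dots\oplus V_\nu$, each $V_i$ is
finite-dimensional and has degree $-i$, and
\[
H^0(\Lambda)=A/I,\qquad H^{-i}(\Lambda)=0\quad(0<i<\nu).
\]
Let $G$ be the group of graded automorphisms of $\Sym V$, and $\mf d=\Der_\K(\Sym V)$. Take
$\mf n_1=\mf d^1\oplus\K$ with $\K$ central, $\mf n_j=\mf d^j$ for $2\leq j\leq\nu$, $\lambda$ the
projection to $\K$, and $Q=(\partial,1)$. Since $\Lie(G)=\mf d^0$, the complex of this system is, up
to sign, the part of $(\Der_\K(\Lambda),[\partial,-])$ in degrees $0,\dots,\nu$. Lemma
\ref{lem:AQ} gives the asserted exactness.

The stabiliser of $Q$ consists of the derivations $\theta$ of degree zero commuting with $\partial$.
They preserve $I=\partial\Lambda^{-1}$. Conversely, a vector field preserving $I$ extends to such a
$\theta$, by induction on $i$. Indeed, for $u$ in a basis of $V_i$, the element $\theta(\partial u)$
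lies in $I$ if $i=1$ and is a cycle of degree $1-i$ otherwise. It is therefore a boundary, and we
take $\theta(u)$ to be a primitive.

Finally, if $Q$ descends, then so does the map $\partial\colon A\otimes V_1\to A$, and hence its
image $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}\label{ssec:proof}
For a reduced closed subscheme $Z\subseteq X$, consider the following statements, each over all
models.
\begin{enumerate}[leftmargin=1.3cm]
\item[$(\mathrm S_Z)$] If $\iota^*\mc M$ is supported in $Z$, then each of its sections can be
resolved.
\item[$(\mathrm P_Z)$] The section of a system that is exact outside $Z$ can be resolved.
\end{enumerate}
The theorem is $(\mathrm S_X)$. We prove both statements by noetherian induction on $Z$. For
$Z=\emptyset$, the first is trivial and the second is Proposition \ref{prop:exact}. Now let $Z$ be
non-empty, with ideal $I$, and assume both statements for all proper closed subsets of $Z$.

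\medskip
\emph{Step 1: $(\mathrm S_Z)$ holds.} We may assume that the support of $\iota^*\mc M$ is exactly
$Z$. Then $I=\iota^*\mc I$, where $\mc I$ is the radical of the annihilator of $\mc M$. We resolve
$Q$ successively modulo $\mc I\mc M,\ \mc I^2\mc M,\dots$ By \ref{R1} and Lemma
\ref{lem:devissage}, this reduces us to the case of a sheaf killed by $\mc I$. Let $W_Z$ be the zero
scheme of $\mc I$.

By Lemma \ref{lem:model}(iii) applied to $\mc H\!om(\mc M,\cO_{W_Z})$, there is a morphism
\[
\varphi\colon\mc M\to\cO_{W_Z}\otimes E
\]
whose components generate that dual. The module $\iota^*\ker\varphi$ vanishes at the generic points
of $Z$. Suppose that $f=\varphi(Q)$ has been resolved. Then the class of $Q$ modulo $\ker\varphi$
descends, by \ref{R2}. Lemma \ref{lem:devissage} replaces $Q$ by a section of a sheaf killed by the
annihilator of $\ker\varphi$, and the induction hypothesis and \ref{R1} finish the argument. It thus
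remains to resolve $f\colon Z\to E$.

Let $Y\subseteq W_Z\times E$ be the reduced closure of the image of
\[
\beta\colon G\times Z\to W_Z\times E,\qquad(g,z)\mapsto g\cdot(\iota(z),f(z)).
\]
By generic smoothness, $\beta\colon G\times Z\to Y$ is smooth on a non-empty open set. This set is
$G$-stable, so it contains $(1,z)$ for some generic point $z$ of $Z$. The composite
$G\times Z\to Y\to W_Z$ is a base change of $\alpha$. It is therefore smooth, and its relative
tangent space at $(1,z)$ is $\mf l(\M)\otimes_A\kappa(z)$. It follows that $Y\to W_Z$ is smooth at
$\beta(1,z)$, and that $\ell\mapsto(\ell f)(z)$ spans the tangent space of the fibre. In other words,
$z$ is regular. Lemma \ref{lem:veronese}(a) yields a system which is exact outside a proper closed
subset of $Z$. By the induction hypothesis its section, and hence $f$, can be resolved.

\medskip
\emph{Step 2: $(\mathrm P_Z)$ holds over models to which $I$ descends.} Write $I=\iota^*\mc I$. For
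$1\leq j<\nu$, the module $H^j(C)$ is killed by a power of $I$. Together with Artin-Rees, this gives
an $r\geq1$ such that
\begin{equation}\label{eq:AR}
I^bC^j\cap\ker d\subseteq d(I^{b-r}C^{j-1})\qquad(b\geq r,\ 1\leq j<\nu).
\end{equation}
For $1\leq j\leq\nu$, put $P^j=I^{(\nu+j)r}C^j$. It is the pull-back of a subobject
$\mc P^j\subseteq\mf n_j$.

The class of $Q$ modulo $\ker\lambda$ descends, and $\ker\lambda/\mc P^1$ is killed by a power of
$\mc I$. So Lemma \ref{lem:devissage} and Step 1 give a refinement $\M'$ resolving the class of $Q$
in $\iota^*(\mf n_1/\mc P^1)$. The image of $\mf l(\M')$ is
\begin{equation}\label{eq:image}
\{\ell\in\mf l(\M)\mid d\ell\in P^1\}\supseteq\St(Q).
\end{equation}
Over $\M'$, let $\mf n_1'\subseteq\mf n_1$ be the preimage of the subsheaf of $\mf n_1/\mc P^1$
generated by the descended section. For $j\geq2$, put $\mf n'_j=\mc P^j+[\mf n'_1,\mc P^{j-1}]$. Then
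\[
\iota'^*\mf n'_1=AQ\oplus P^1,\qquad\iota'^*\mf n'_j=P^j+dP^{j-1}\quad(j\geq2).
\]
We check that these modules form a Lie subalgebra. Their sum is stable under $[Q,-]$. All summands
other than $AQ$ lie in $I^{(\nu+1)r}C$, and $2(\nu+1)r\geq(\nu+j)r$ for $j\leq\nu$. Hence brackets
between those summands lie in $\bigoplus_jP^j$. By Lemma \ref{lem:model}(ii), $\mf n'$ is a
subalgebra of $\mf n$, and so $(\mf n',\lambda,Q)$ is a system over $\M'$.

This system is exact. By \eqref{eq:AR}, a cycle in $P^1$ has the form $d\ell$, and $\ell$ comes from
$\mf l(\M')$ by \eqref{eq:image}. If $2\leq j<\nu$ and $u+du'$ is a cycle, with $u\in P^j$ and
$u'\in P^{j-1}$, then $du=0$. So $u\in dP^{j-1}$ by \eqref{eq:AR}. Proposition \ref{prop:exact},
\ref{R1}, and \ref{R2} now show that $Q$ can be resolved.

\medskip
\emph{Step 3: every model $\M=(G,W,\iota)$ has a refinement $\M'$ to which $I$ descends and for which
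the image of $\mf l(\M')$ is $\{\ell\in\mf l(\M)\mid\omega(\ell)(I)\subseteq I\}$.} The singular locus
of $Z$ is a proper closed subset of $Z$. So the induction hypothesis provides a model $\mathsf B$ as
in Lemma \ref{lem:tate}. Its anchor is surjective outside $Z$.

Embed $W$ equivariantly, as a locally closed subvariety, into a finite-dimensional $G$-module $E$.
Let $Y_0$ be its closure. Over the model $\mathsf B\times G$, regard $\iota$ as a section
$f\in A\otimes E$. Its stabiliser is
\[
\{(b,a)\in\mf l(\mathsf B)\oplus(A\otimes\mf g)\mid(\omega(b),a)\in\mf l(\M)\}.
\]
Every point outside $Z$ is regular for $f$ and $Y_0$, because $\alpha$ is smooth and the anchor of
$\mathsf B$ is surjective there. By Lemma \ref{lem:veronese}(b) and Step 2, some refinement $\M'$ of
$\mathsf B\times G$ resolves $f$. The descended section is an equivariant map $W'\to E$. It lands in
$W$, since its composite with the surjection $\alpha'$ does. Thus $\M'$ refines both $\M$ and
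$\mathsf B$, and it has the required properties.

\medskip
\emph{Step 4: $(\mathrm P_Z)$ holds.} We may assume that $Z$ is exactly the union of the supports of
$H^1(C),\dots,H^{\nu-1}(C)$. The algebra $\St(Q)$ acts on the complex $C$, through the adjoint action
on $C^0$, and therefore on its cohomology. By \ref{F1} and \ref{F2} it preserves $I$. Hence, for $\M'$
as in Step 3, the image of $\mf l(\M')$ contains $\St(Q)$. Outside $Z$ this image is all of
$\mf l(\M)$, so the system is still exact outside $Z$ when pulled back to $\M'$. Step 2 and \ref{R1}
complete the induction. \qed

\begin{corollary}\label{cor:submodule}
Let $\mc M\in\Coh(\M)$, and let $S\subseteq\iota^*\mc M$ be any $A$-submodule. There is a refinement
$\M'$ such that the image of $\mf l(\M')$ in $\mf l(\M)$ is
$\St(S)=\{\ell\mid\ell S\subseteq S\}$.
\end{corollary}

\begin{proof}
Generators $u_1,\dots,u_r$ of $S$ define a section $Q$ of $\iota^*\mc M\otimes(\K^r)^*$ over
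$\M\times\mathrm{GL}_r$. A pair $(\ell,(a_{ij}))$ stabilises $Q$ if and only if
$\ell u_j=\sum_ia_{ij}u_i$ for all $j$. So $\St(Q)$ projects onto $\St(S)$, and Theorem
\ref{thm:smooth} applies.
\end{proof}

\section{Algebraic foliations and smooth groupoids}\label{sec:main}

\begin{theorem}\label{thm:main}
For a singular foliation $\mf f$ on $X$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\mf f=\omega(\mf l(\M))$ for a model $\M$;
\item $\mf f$ is induced by a smooth affine groupoid;
\item $\mf f$ is induced by an affine groupoid of finite type;
\item $\mf f$ is algebraic at every point;
\item $\mf f$ is algebraic at every associated prime of $\fX/\mf f$.
\end{enumerate}
In particular, each of these conditions implies that $\mf f$ is induced by a Lie algebroid.
\end{theorem}

\begin{proof}
Lemma \ref{lem:model}(i) gives (a)$\Rightarrow$(b), and Proposition \ref{prop:necessary} gives
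(c)$\Rightarrow$(d). The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are trivial.

Assume (e). Let $\M$ be a model with $\omega(\mf l)\supseteq\mf f$, where $\mf l=\mf l(\M)$. The model
with $G=1$ and $W=\Spec\K$ is one such. Put $\mf l'=\omega^{-1}(\mf f)$, so that
\[
\mf l/\mf l'\simeq\omega(\mf l)/\mf f\subseteq\fX/\mf f.
\]
Suppose that this module is non-zero, and let $\eta$ be a minimal prime of its support. We shall find
a refinement whose image in $\mf l$ contains $\mf l'$ and differs from $\mf l$ at $\eta$. Passing to
it decreases the finite length of $(\omega(\mf l)/\mf f)_\eta$. After finitely many such steps, $\eta$
leaves the support. Noetherian induction on the support then proves (a).

The prime $\eta$ is associated to $\fX/\mf f$. Let $\kappa$ be its residue field, $x\in X(\kappa)$ the
corresponding point, and $\mf m\subset A_\kappa$ the ideal of $x$. Let $\mc A$ be the groupoid of $\M$,
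and let $\Gamma_N$ be the closure of the $\mf l'$-orbit of $e$ in $\Sigma_N(\mc A,x)$. By
\eqref{eq:tangent}, $T_e\Gamma_N\subseteq\mf l_\kappa/\mf m^N\mf l_\kappa$. The target map sends
$\Gamma_N$ into $\overline{\mf fj}\subseteq J_N(x)$. Since $\mf f$ is algebraic at $x$, any
representative $\ell\in\mf l_\kappa$ of a vector in $T_e\Gamma_N$ satisfies
\[
\omega(\ell)\in\mf f_\kappa+\mf m^N\fX_\kappa .
\]
For large $N$, Artin-Rees applied to $(\mf l/\mf l')_\kappa\subseteq(\fX/\mf f)_\kappa$ then gives
$\ell\in\mf l'_\kappa+\mf m\,\mf l_\kappa$. By Lemma \ref{lem:orbit}, the map
$T_e\Gamma_N\to T_e\Gamma_1$ is surjective. Hence $T_e\Gamma_1$ lies in the image of
$\mf l'\otimes_A\kappa$ in $\mf l\otimes_A\kappa$. By Nakayama's lemma, this image is a proper
subspace.

Now $\Sigma_1(\mc A,x)$ is the source fibre of $\mc A$ at $x$. It is a closed subscheme of
$X_\kappa\times G_\kappa$ with tangent space $\mf l\otimes_A\kappa$ at $e$. Let
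$\mf p\subseteq A\otimes\cO(G)\otimes\kappa$ be the ideal of $\Gamma_1$. By the above, there is a
$b\in\mf p$ whose differential at $e$ does not vanish on $\mf l\otimes_A\kappa$.

Choose a $G$-submodule $E\subseteq\cO(G)\otimes\kappa$, finite-dimensional over $\K$, such that
$b\in A\otimes E$. Put
\[
S=\mf p\cap(A\otimes E)\subseteq\iota^*(\cO_W\otimes E).
\]
Since $\mf p$ is $\mf l'$-stable, Lemma \ref{lem:model}(i) shows that $\mf l'\subseteq\St(S)$. On the
other hand, $(\ell b)(e)=0$ for all $\ell\in\St(S)$, so $\St(S)$ does not span $\mf l\otimes_A\kappa$.
Corollary \ref{cor:submodule} provides the required refinement.
\end{proof}

\begin{remark}
Over $\mathbb C$, it suffices to check (d) at complex points. Indeed, $X$ and $\mf f$ are defined over
a countable subfield $\K_0$, and orbit closures commute with field extensions. Moreover, every point
has the same image in the $\K_0$-form of $X$ as some complex point. Over $\mathbb R$, the real points
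of the groupoid in (b) form a Lie groupoid, which induces the smooth foliation generated by $\mf f$.

The conditions of the theorem are not necessary for the existence of a Lie algebroid. For irrational
$c$, the field $y_1\partial_1+cy_2\partial_2$ generates a free module whose general leaf is not
algebraic.
\end{remark}

\begin{remark}
Under the conditions of the theorem, the algebra of differential operators generated by $A$ and
$\mf f$ is a quotient of $\mc U_A(\mf l(\M))$, to which the results of \cite{BKS} apply. For instance,
the quotient of $\fX\oplus(A\otimes\mf g)$ by $\mf l(\M)$ is the projective module $\iota^*TW$. So
\cite[\S1.5]{BKS} gives an isomorphism of left $\mc U_A(\mf l(\M))$-modules
\[
\mc D(X)\otimes U(\mf g)\simeq\mc U_A(\mf l(\M))\otimes_A\Sym_A(\iota^*TW).
\]
\end{remark}

\section{Geometric examples}\label{sec:examples}

\subsection{Isolated singularities}
At an isolated singularity the isotropy may fail to be algebraic, for instance because of irrational
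eigenvalues. This failure is abelian, and one further construction removes it.

\begin{theorem}\label{thm:isolated}
Let $\mc F$ be a smooth or real analytic singular foliation near $0\in\mathbb R^n$, or a holomorphic
one near $0\in\mathbb C^n$. Suppose that its germs at $0$ have finite codimension among all germs of
vector fields. Then $\mc F$ is, near $0$, the image of the anchor of a Lie algebroid, which can be
chosen algebraic.
\end{theorem}

\begin{proof}
Let $\K$ be $\mathbb R$ or $\mathbb C$ accordingly, $A=\K[y_1,\dots,y_n]$, and
$\mf m=(y_1,\dots,y_n)$. By Nakayama's lemma, $\mc F$ contains all germs vanishing to some order
$N\geq1$. It is therefore generated near $0$ by the singular foliation $\mf f\supseteq\mf m^N\fX$ of
polynomial vector fields whose germs lie in $\mc F$. It suffices to find a Lie algebroid over $A$
inducing $\mf f$.

We may assume that $\mf f\neq\fX$. Then $\mf m$ is the radical of the annihilator of $\fX/\mf f$, so
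$\mf f\subseteq\mf m\fX$ by \ref{F1} and \ref{F2}. Put $\bar A=A/\mf m^N$ and
\[
\mf h=\mf f/\mf m^N\fX\subseteq\mf m\fX/\mf m^N\fX=\Der_\K(\bar A).
\]
Let $H\subseteq\operatorname{Aut}(\bar A)$ be the smallest algebraic subgroup whose Lie algebra
$\tilde{\mf h}$ contains $\mf h$. By Chevalley's theorem \cite[Cor.~7.9]{Bor},
$[\tilde{\mf h},\tilde{\mf h}]\subseteq\mf h$. Put $\mf c=\tilde{\mf h}/\mf h$.

Consider the model $\M_0=(\mathrm{GL}_n,\mathbb A^n,\mathrm{id})\times H$. The elements of
$\mf l(\M_0)$ are triples $(v,a,h)$, where $h\in A\otimes\tilde{\mf h}$ is arbitrary and $v$ ranges
over $\mf m\fX$. Write $\bar v$ and $\bar h$ for the induced derivations of $\bar A$. The identity of
$\bar A$ is a section $Q$ of $(A/\mf m^N)\otimes\bar A^*$, where $H$ acts on the second factor, and
\[
\St(Q)=\{(v,a,h)\mid\bar v=\bar h\}.
\]
By Theorem \ref{thm:smooth}, some refinement $\M$ resolves $Q$. Put $\mf l=\mf l(\M)$.

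Taking the class of the component $h$ defines an $A$-linear map $u\colon\mf l\to A\otimes\mf c$. It is
surjective, since every $\bar h$ is of the form $\bar v$. It is also a cocycle, that is,
\[
u([\ell,\ell'])=\omega(\ell)u(\ell')-\omega(\ell')u(\ell),
\]
because $[\tilde{\mf h},\tilde{\mf h}]\subseteq\mf h$.

Let $A_N$ be the $\mathrm{GL}_n$-module of forms of degree $N$, and put
$P=A\otimes A_N\otimes\mf c$. This is an $\mf l$-module. Multiplication is a morphism of
$\mf l$-modules $\mu\colon P\to A\otimes\mf c$, with image $\mf m^N\otimes\mf c$. Hence
$(\ell,\xi)\mapsto u(\ell)-\mu(\xi)$ is a surjective cocycle on the semi-direct sum $\mf l\ltimes P$.
Its kernel is a finitely generated projective Lie-Rinehart algebra. The image of its anchor consists
of those $v\in\mf m\fX$ with $\bar v=\bar h$ for some
$h\in A\otimes\mf h+\mf m^N\otimes\tilde{\mf h}$. Since $\mf h$ is an $\bar A$-module, this condition
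says that $\bar v\in\mf h$, that is, $v\in\mf f$.
\end{proof}

In the holomorphic case, the Nullstellensatz shows that the hypothesis holds exactly when $\mc F$ is
transitive on a punctured neighbourhood of $0$. By the splitting theorem \cite[\S1.2]{AZ}, the
conclusion also holds near any point of a leaf whose transverse foliation has finite codimension.

\subsection{Non-isolated singularities}
In the next statement, the singular locus and the scheme structure along it are arbitrary.

\begin{corollary}
Let $\mf f$ be a singular foliation on $X$, and let $\bar\K$ be an algebraic closure of $\K$. Suppose
that, at every $x\in X(\bar\K)$, either $\mf f_{\bar\K}$ spans the tangent space, or all its elements
vanish and have nilpotent linear parts. Then $\mf f$ is induced by a smooth affine groupoid.
\end{corollary}

\begin{proof}
The first alternative is an open condition, and the second is closed by Engel's theorem. So one of
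them holds at every point $x\in X(\kappa)$. In the first case, $\mf f_\kappa$ spans $T_jJ_N(x)$, and
$\mf f$ is algebraic at $x$.

In the second case, the image of $\mf f_\kappa$ in $\Der_\kappa(A_\kappa/\mf m^N)$ consists of
nilpotent endomorphisms. It is thus the Lie algebra of a closed unipotent subgroup of
$\operatorname{Aut}(A_\kappa/\mf m^N)$. This group embeds into $J_N(x)$ as a subvariety through $j$ to
which $\mf f$ is tangent. So $\mf f$ is again algebraic at $x$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Group schemes}

\begin{corollary}
Let $\mc H\subseteq\mathrm{GL}_r\times X$ be a closed subgroup scheme, not necessarily flat. Then
$\Lie(\mc H)$ is a quotient of an $A$-Lie algebra which is finitely generated and projective over $A$.
\end{corollary}

\begin{proof}
Let $y$ denote the coordinates of $\mathbb A^r$. The action groupoid of $\mc H$ on
$X\times\mathbb A^r$ has Lie-Rinehart algebra $A[y]\otimes_A\Lie(\mc H)$, by flat base change. Its
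foliation is generated by the linear vector fields defined by $\Lie(\mc H)$. By Theorem
\ref{thm:main}, it is induced by a Lie algebroid $\mf l$ over $A[y]$. The anchor vanishes along $y=0$,
so $\mf l/(y)\mf l$ is a projective $A$-Lie algebra. Taking linear parts of anchors maps it onto
$\Lie(\mc H)$.
\end{proof}

\appendix
\section{Some technical proofs}\label{sec:app}

We prove the two standard cohomological statements used in \S\ref{sec:smooth}.

\subsection{The Koszul dual at a smooth point}
Let $S$ be a commutative Koszul algebra over a field $\kappa$ of characteristic zero, with quadratic
relations $R\subseteq\Sym^2S_1$. Let $\mf a$ be the free graded Lie algebra on $S_1^*$, placed in
degree one, modulo $R^\perp\subseteq\Sym^2S_1^*$. Its enveloping algebra is the Koszul dual $S^!$
\cite{PP}.

\begin{lemma}\label{lem:koszul}
If $Q\in S_1^*$ is a smooth point of $\Spec S$, then $(\mf a,[Q,-])$ has cohomology $T_Q\Spec S$ in
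degree one and no other cohomology.
\end{lemma}

\begin{proof}
We have $\mf a_2=R^*$, and the bracket on $\mf a_1$ is the polarisation of the relations. So
$[Q,Q]=0$ and $H^1(\mf a)=T_Q\Spec S$. Tensoring the Koszul bimodule resolution
$S\otimes(S^!)^*\otimes S$ of $S$ with the residue field $\kappa_Q$ gives a free resolution of
$\kappa_Q$. Therefore
\[
H(S^!,[Q,-])\simeq\operatorname{Ext}_S(\kappa_Q,\kappa_Q)\simeq\textstyle\bigwedge T_Q\Spec S,
\]
the second isomorphism by smoothness. Symmetrisation identifies the complexes $\Sym\mf a$ and $S^!$,
so the left-hand side is $\Sym H(\mf a)$. Its subspace $\Sym H^1(\mf a)=\bigwedge T_Q\Spec S$ already
has the full dimension. Hence $H^j(\mf a)=0$ for $j\geq2$.
\end{proof}

\subsection{Derivations of a truncated Tate resolution}

\begin{lemma}\label{lem:AQ}
Let $\Lambda$ be as in the proof of Lemma \ref{lem:tate}. For $1\leq j<\nu$, the module
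$H^j(\Der_\K(\Lambda))$ is supported in the singular locus of $Z$.
\end{lemma}

\begin{proof}
The kernel $\Lambda'$ of $\Lambda\to A/I$ has cohomology only in degrees at most $-\nu$. The complex
$\Der_\K(\Lambda,\Lambda')$ has a finite filtration with quotients $\fX\otimes_A\Lambda'$ and
$\Hom_\K(V_i,\Lambda')$, for $1\leq i\leq\nu$. It thus has no cohomology in positive degrees.
Consequently
\[
H^j(\Der_\K(\Lambda))\simeq H^j(\Der_\K(\Lambda,A/I))\qquad(j\geq1).
\]
Completing $\Lambda$ to a resolution of $A/I$ only adds generators of degree less than $-\nu$. Since
$A$ is smooth, the right-hand side is therefore, for $j<\nu$, the $j$-th Andr\'e-Quillen cohomology of
$A/I$ over $\K$ with coefficients in $A/I$. For $j\geq1$, this vanishes on the smooth locus of $Z$
\cite{Qui}.
\end{proof}

\end{document}
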